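\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Po}{\mathcal P^{1}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Pa}{$\Pi$-algebra}
\newcommand{\pis}{\pi_{\ast}}

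\begin{document}

\title{The range of the algebraic invariants for homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The realizations of a \Pa\ are governed by two infinite sequences of Quillen
cohomology classes. In the simply connected case we show that the first $n$
difference obstructions determine the Postnikov section of dimension
$\lfloor 3n/2\rfloor+3$, and that any choices making the first $n$
characteristic classes vanish come from a space through dimension
$\lceil 3n/2\rceil+3$. Both ranges are optimal for every $n$. We also construct
a non-realizable \Pa\ of finite type for which any finite number of the
obstructions can be made to vanish.
\end{abstract}

\maketitle

\section{Introduction}

The homotopy groups of a space, together with their compositions and Whitehead
products, form a \Pa\ $J$. In \cite{B3}, Blanc described the information missing
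from $J$ by two sequences of classes in its Quillen cohomology. The
\emph{characteristic classes} $\chi_{n}\in H^{n+2}(J;\Omega^{n}J)$ obstruct the
existence of a space realizing $J$, and the \emph{difference obstructions}
$\delta_{n}\in H^{n+1}(J;\Omega^{n}J)$ obstruct an equivalence between two such
spaces. Each class depends on the choices made in trivializing the earlier ones.
The vanishing of $\chi_{1},\dotsc,\chi_{n}$ yields an approximation to a
realization, called a \emph{potential $n$-stage}, and the vanishing of
$\delta_{1},\dotsc,\delta_{n}$ yields an equivalence between the $n$-stages of
two spaces.

The main theorems of \cite{B3} assume that an entire infinite sequence vanishes.
The purpose of this paper is to determine exactly what can be concluded from its
first $n$ terms, when $J$ is simply connected.

\begin{tha}
Let $X$ and $X'$ be simply connected realizations of $J$, let $n\geq0$, and put
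$m=\lfloor 3n/2\rfloor+3$. If $\delta_{1},\dotsc,\delta_{n}$ vanish, then the
Postnikov sections $P_{m}X$ and $P_{m}X'$ are equivalent. In particular
$X\simeq X'$ if both are CW complexes of dimension at most $m$.

For every $n$ there is a pair for which $\delta_{1},\dotsc,\delta_{n}$ vanish but
$P_{m+1}X\not\simeq P_{m+1}X'$.
\end{tha}

\noindent(See Theorems \ref{tA} and \ref{tAs}.) For existence we have:

\begin{thb}
Let $J$ be a simply connected \Pa, let $n\geq0$, and put
$m=\lceil 3n/2\rceil+3$. If $\chi_{1},\dotsc,\chi_{n}$ vanish, then the resulting
potential $n$-stage agrees through dimension $m$ with the $n$-stage of a space.
In particular, the $m$-truncation of $J$ is realizable.

For every $n$ there is a simply connected potential $n$-stage which agrees with
that of no space through dimension $m+1$.
\end{thb}

\noindent(See Theorems \ref{tB} and \ref{tBs}.) Thus for \Pa s concentrated in
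degrees $2,\dotsc,m$, with $m\geq4$, the last classes which can be non-zero are
precisely $\delta_{\lfloor(2m-4)/3\rfloor}$ and $\chi_{\lfloor(2m-5)/3\rfloor}$.

These ranges tend to infinity with $n$. One might therefore hope that it is
enough to make any finite number of the classes vanish, without asking that the
choices for different $n$ be compatible.

\begin{thc}
This is so, for existence and for uniqueness, if $J$ is simply connected and each
$J_{i}$ is finite. Both statements fail for finitely generated groups. In
particular, there is a simply connected \Pa\ of finite type which has a potential
$n$-stage for every $n$, and all of whose truncations are realizable, but which
is not realizable.
\end{thc}

\noindent(See Propositions \ref{pfin} and \ref{psnt}, and Theorem \ref{tC}.)

We prove Theorems A and B in a more general form. Consider $(r-1)$-connected
$R$-local spaces, where $r\geq2$ and $R\subsetneq\Q$. Let $p$ be the least prime
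not invertible in $R$, and put $e=\min(r-1,2p-3)$. The two ranges then become
\[
r+n+e\,(\lfloor n/2\rfloor+1)\qquad\text{and}\qquad r+n+e\,(\lceil n/2\rceil+1).
\]
They are optimal whenever $2p\geq r+2$ (the second for $n\geq1$).

Two questions are not settled here. When $2p<r+2$, we determine the optimal range
in Theorem A only for $n\leq1$. For larger $n$ we show that it exceeds $r$ by an
amount linear in $n$, with bounds independent of $r$ (Proposition \ref{pK}).
Secondly, in Theorem B one may discard the given stage and ask only for the
realizability of a truncation of $J$. We show that the best range for this weaker
conclusion lies between $3n/2$ and $2n+o(n)$ (Proposition \ref{pprime}), but we
do not find its exact value.

The obstruction theory of \cite{B3} was recast as a tower of moduli spaces by
Blanc, Dwyer and Goerss \cite{BDG}. We use Pstr\k{a}gowski's version of this
tower \cite{Ps}, which has recently been generalized and refined in \cite{BP}.
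The last remark of \cite{B3} notes that the $n$-stage determines $P_{n}X$.
Frankland's truncation and connected cover isomorphisms \cite{Fr} give the range
$n+r$. He also treats certain \Pa s with two non-zero groups, and further
results on non-realizability appear in \cite{B2,BF}. For the rational theory on
the cohomological side see \cite{HS}.

The closest antecedent of our positive results is Blanc's vanishing line, of
slope $1/2$, for the derived functors of the indecomposables of a simply
connected \Pa\ \cite{B1}. For $e=1$, Proposition \ref{pres} is a version of that
line at the level of resolutions, which is what twisted coefficients require.
Sharpness of a vanishing line does not by itself produce non-zero obstructions,
and most of our work goes into constructing these. The weights used for this
purpose are modelled on category weight \cite{FH}, and on Christensen's bounds
for ghost length \cite{Ch}. The uniqueness half of Theorem C is a variation on
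spaces of the same $n$-type for all $n$ \cite{Ad,Gr,Wi}.

\subsection{notation and conventions}\label{snot}
Spaces are pointed, connected, and of the homotopy type of a CW complex. For a
\Pa\ $J$ we write $J[m]$ for the quotient obtained by killing the groups above
degree $m$. The $J$-module $\Omega^{k}J$ has $(\Omega^{k}J)_{t}=J_{t+k}$. We call
$J$ \emph{$R$-local} if each $J_{t}$ is an $R$-module.

In Sections \ref{cres} and \ref{cwt}, the symbols $r$, $R$, $p$ and $e$ are as
above, and
\[
D(w):=r+w-1+e\lfloor (w-1)/2\rfloor\qquad(w\geq1).
\]
This function is strictly increasing, and the two ranges are $D(n+3)-2$ and
$D(n+4)-3$. For $r=2$ we have $e=1$ and $D(w)=\lceil3w/2\rceil$. Theorems A and B
are the case $r=2$, $R=\Z$.

\subsection{organization}
Section \ref{cst} recalls potential stages and shows how to truncate them. In
Section \ref{cres} we construct small resolutions of \Pa s and deduce the
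positive halves of Theorems A and B. Their optimality is proved in Section
\ref{cwt}, and Theorem C in Section \ref{cbt}.

\section{Potential stages}\label{cst}

We first recall what we need from \cite{BDG} and \cite{Ps}.

\subsection{simplicial spaces as presheaves}
Let $\Sph$ be the $\infty$-category of finite wedges of spheres of positive
dimension. Let $\C$ be that of presheaves of spaces on $\Sph$ which take wedges
to products. This is the $\infty$-category underlying the resolution model
category of simplicial spaces, with $Q_{\bullet}$ corresponding to
$U\mapsto|\map_{\ast}(U,Q_{\bullet})|$. Limits and the $n$-truncation functor
$\tau_{n}$ are computed objectwise in $\C$.

For $Z\in\C$ put $\pi_{s,t}Z:=\pi_{s}Z(S^{t})$. Each $Z(S^{t})$ is a grouplike
$H$-space, naturally in $Z$, so these groups detect equivalences. The groups
$\pi_{0,\ast}Z$ form a \Pa\ $\pi_{0}Z$. The natural map
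$Z(\Sigma U)\to\Omega Z(U)$ induces a \emph{shift map}
$\pi_{s,t+1}Z\to\pi_{s+1,t}Z$.

A space $X$ defines $\nu X:=\map_{\ast}(-,X)$, with
$\pi_{s,t}\nu X=\pi_{s+t}X$. The functor $\nu$ preserves limits. It has a left
adjoint, \emph{realization}, which sends $\nu U$ to $U$.

\begin{defn}
A \emph{potential $n$-stage} for $J$ is an object $Z\in\C$ with $\pi_{0}Z\cong J$
such that $\pi_{s,t}Z=0$ for $s>n$ and the shift map
$\pi_{s,t+1}Z\to\pi_{s+1,t}Z$ is bijective for $s<n$. The \emph{$n$-stage} of a
space $X$ is $\tau_{n}\nu X$.
\end{defn}

\begin{fact}[{\cite[Theorems 1.3 and 9.6]{BDG}, \cite[\S1.1]{Ps}}]\label{fbdg}
Let $\M_{k}(J)$ be the moduli space of potential $k$-stages for $J$. The moduli
space of realizations of $J$ is the limit of the tower $(\M_{k}(J))_{k\geq0}$.
The fibre of $\M_{k}(J)\to\M_{k-1}(J)$ over $Z$ is non-empty if and only if the
class $\chi_{k}(Z)\in H^{k+2}(J;\Omega^{k}J)$ vanishes. In that case its homotopy
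groups are $\pi_{i}\cong H^{k+1-i}(J;\Omega^{k}J)$ for $i\geq0$.
\end{fact}

The class $\delta_{k}$ measures the difference between two components of this
fibre. Thus $\delta_{1},\dotsc,\delta_{n}$ vanish for suitable choices precisely
when the two $n$-stages are equivalent over $J$.

We also need a truncation in the total degree $s+t$. We say that $Z$ and $Z'$
\emph{agree through dimension $m$} if $Z[m]\simeq Z'[m]$, in the notation of the
following lemma.

\begin{lemma}\label{ltr}
Every $Z\in\C$ has a universal map $Z\to Z[m]$ to an object with $\pi_{s,t}=0$
for $s+t>m$. This map is bijective on $\pi_{s,t}$ for $s+t\leq m$. If $Z$ is a
potential $n$-stage for $J$, then $Z[m]$ is one for $J[m]$, and
$(\tau_{n}\nu X)[m]\simeq\tau_{n}\nu P_{m}X$.
\end{lemma}

\begin{proof}
The functor $\pi_{s,t}$ is represented by the $s$-fold suspension of $\nu S^{t}$
in $\C$. Let $Z[m]$ be the nullification of $Z$ with respect to these objects,
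for $s+t>m$. It is obtained by repeatedly coning off maps out of them and passing
to the colimit. We must check that coning off changes nothing in total degrees
$\leq m$.

In terms of a cofibrant simplicial space $Q_{\bullet}$, coning off replaces
$Q_{k}$ by $Q'_{k}=Q_{k}\vee W_{k}$. Here $W_{k}$ is a wedge of spheres $S^{t}$
coming from pairs $(s,t)$ with $s+1\leq k$, so that $t\geq m+2-k$. Hence
$\pi_{i}Q_{k}\to\pi_{i}Q'_{k}$ is bijective for $i+k\leq m+1$. For each $t'\geq1$
the simplicial loop space $\Omega^{t'}Q_{\bullet}$ has a spectral sequence
\cite{Q}
\[
E^{1}_{k,j}=\pi_{j+t'}Q_{k}\ \Longrightarrow\ \pi_{k+j,t'}Z .
\]
Our map is bijective on $E^{1}$ for $k+j+t'\leq m+1$, and therefore on the
abutment for $k+j+t'\leq m$.

The assertion about potential stages follows because the shift map is natural and
preserves total degree. The last assertion follows from the universal property.
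\end{proof}

\section{Small resolutions of \Pa s}\label{cres}

We now bound the Quillen cohomology of an $(r-1)$-connected $R$-local \Pa\ $J$ by
constructing a resolution with few cells.

\subsection{cells}
The free objects among such \Pa s are the algebras $\pis W\otimes R$, where $W$
is a wedge of spheres of dimensions $\geq r$. We use free simplicial objects
$F_{\bullet}$ built by attaching cells, as in the CW resolutions of \cite{B3}. An
\emph{$s$-cell of degree $t$} is a non-degenerate generator of $F_{s}$ of degree
$t$. The generators of $F_{s}$ are the elements $\sigma^{\ast}c$, where $c$ is an
$s'$-cell and $\sigma:[s]\to[s']$ is an order-preserving surjection.

A resolution of this kind computes $H^{\ast}(J;M)$ for every $R$-local module
$M$. Indeed, let $G_{\bullet}\to J$ be a resolution by $(r-1)$-connected free \Pa
s. Then $G_{\bullet}\otimes R$ is a free $R$-local resolution with the same
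derivations into $M$, and any two free $R$-local resolutions are homotopy
equivalent.

\begin{prop}\label{pres}
$J$ has a free $R$-local resolution in which every $s$-cell of degree $t$
satisfies $s+t\geq D(s+1)$.
\end{prop}

\begin{proof}
For $t\geq r$ put $\ell(t):=1+\lfloor(t-r)/e\rfloor$. The required inequality is
equivalent to $s\leq2\ell(t)-1$.

We attach cells by induction on their degree. Suppose that $F_{\bullet}\to J$ is
a weak equivalence in degrees $<t$, and that all its cells have degree $<t$ and
satisfy the inequality. Write $\ell=\ell(t)$, and let $N_{\ast}$ be the normalized
chain complex of the degree $t$ part of $F_{\bullet}$. We claim that
\begin{itemize}
\item[$(\ast)$] $N_{s}=0$ for $s>2\ell-2$, and $N_{2\ell-2}$ is a free $R$-module.
\end{itemize}

The degree $t$ part of $F_{s}$ is the direct sum of its cross-effects $C_{S}$,
indexed by the finite sets $S$ of generators of $F_{s}$. Here $C_{S}$ consists of
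the elements of $\pi_{t}(\bigvee_{x\in S}S^{|x|})\otimes R$ which die when any one
sphere is collapsed. A degeneracy $s_{j}$ is injective on generators, so it takes
$C_{S}$ isomorphically onto $C_{s_{j}S}$. Hence $N_{s}$ is isomorphic to the sum
of those $C_{S}$ for which $S$ is not contained in the image of any one
degeneracy. A generator $x=\sigma^{\ast}c$, with $c$ an $s(x)$-cell, lies outside
the images of exactly $s(x)$ of the $s$ degeneracies into $F_{s}$. For the sets
$S$ that contribute we therefore have
\[
s\ \leq\ \sum_{x\in S}s(x)\ \leq\ \sum_{x\in S}\bigl(2\ell(|x|)-1\bigr).
\]

By Hilton's theorem \cite{Hi}, $C_{S}$ is a sum of groups
$\pi_{t}(S^{d})\otimes R$, one for each basic product involving exactly the
letters in $S$. Let $t_{1},\dotsc,t_{k}$ be the degrees of the letters of such a
product, listed with repetition, and put $\lambda=\sum\ell(t_{i})$. Then
$s\leq2\lambda-k$. Since $d-1=\sum(t_{i}-1)$ and $r-1\geq e$, we have
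\[
d-r=\sum(t_{i}-r)+(k-1)(r-1)\ \geq\ e(\lambda-1).
\]
Suppose that $\pi_{t}(S^{d})\otimes R\neq0$. Then $t\geq d$, so $\lambda\leq\ell$.
If $\lambda<\ell$, then $s\leq2\ell-3$.

If $\lambda=\ell$, then $t-d\leq e-1$, which is less than both $2p-3$ and $d-1$.
By Serre's theorems \cite{Se}, the groups $\pi_{d+i}(S^{d})\otimes R$ vanish for
$0<i<\min(2p-3,d-1)$. So $t=d$, and the group is $R$. Moreover $k\geq2$, because
all the letters have degree $<t$. Hence $s\leq2\ell-2$. This proves $(\ast)$.

Attaching an $s$-cell of degree $t$ changes nothing in lower degrees. In degree
$t$ it adds a copy of $R$ to $N_{s}$, with any prescribed cycle as boundary. Work
in the augmented complex $N_{\ast}\to J_{t}$, and attach $s$-cells for
$s=0,\dotsc,2\ell-2$ so as to kill the homology in dimensions $<2\ell-2$. The top
group $N_{2\ell-2}$ is still free, and so is its submodule of cycles, since $R$ is
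a principal ideal domain. Attach one $(2\ell-1)$-cell for each element of a basis
of this submodule. The augmented complex is now acyclic, and the induction is
complete.
\end{proof}

The normalized $s$-cochains with coefficients in $M$ form a product of groups
$M_{t}$, one for each $s$-cell of degree $t$. We deduce:

\begin{cor}\label{cvan}
If $M$ is an $R$-local $J$-module with $M_{t}=0$ whenever $s+t\geq D(s+1)$, then
$H^{s}(J;M)=0$.
\end{cor}

\begin{thm}\label{tA}
Let $X$ and $X'$ be $(r-1)$-connected $R$-local spaces, and let $m=D(n+3)-2$.
Given an equivalence $\tau_{n}\nu X\simeq\tau_{n}\nu X'$, there is an equivalence
$P_{m}X\simeq P_{m}X'$ inducing the same isomorphism on $\pi_{i}$ for $i\leq m$.
If $X$ and $X'$ are CW complexes of dimension $\leq m$, then $X\simeq X'$.
\end{thm}

\begin{proof}
Put $J=\pis P_{m}X$. By Lemma \ref{ltr} we have a path in $\M_{n}(J)$ between the
$n$-stages of $P_{m}X$ and $P_{m}X'$. The module $\Omega^{k}J$ vanishes above
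degree $m-k$. For $k>n$ we have $(k+1)+(m-k)<D(k+2)$, so
$H^{k+1}(J;\Omega^{k}J)=0$ by Corollary \ref{cvan}. Thus the non-empty fibres of
$\M_{k}(J)\to\M_{k-1}(J)$ are connected, and the path lifts up the tower. The
tower is constant for $k\geq m$, so we obtain the required equivalence.

For the last statement, lift $X\to P_{m}X'$ to $X'$. The lift is a homology
isomorphism, since $H_{i}X\cong H_{i}P_{m}X$ for $i\leq m$, and likewise for $X'$.
\end{proof}

\begin{thm}\label{tB}
Let $Z$ be a potential $n$-stage for an $(r-1)$-connected $R$-local \Pa\ $J$, and
let $m=D(n+4)-3$. Then $Z[m]$ is the $n$-stage of a space realizing $J[m]$.
\end{thm}

\begin{proof}
For $k>n$ we have $(k+2)+(m-k)<D(k+3)$. So $H^{k+2}(J[m];\Omega^{k}(J[m]))=0$ by
Corollary \ref{cvan}. By Fact \ref{fbdg}, the point $Z[m]$ of $\M_{n}(J[m])$ lifts
to the limit of the tower.
\end{proof}

\section{Weights and the optimality of the ranges}\label{cwt}

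To show that these ranges cannot be extended, we need $k$-invariants of low degree
which are invisible to the $n$-stage.

\begin{defn}
A map $f:X\to W$ has \emph{weight $\geq w$} if the composite
$\nu X\to\nu W\to\tau_{w-2}\nu W$ is null. We apply this in particular to reduced
cohomology classes.
\end{defn}

Every map has weight $\geq1$. The cohomology classes of weight $\geq w$ form a
subgroup, and they are preserved by pullback.

\begin{lemma}\label{lwt}
\textup{(a)} Let $\phi:E\to E'$ be a map of spectra which is zero on homotopy
groups. If $f:X\to\Omega^{\infty}E$ has weight $\geq w$, then
$\Omega^{\infty}\phi\circ f$ has weight $\geq w+1$.

\textup{(b)} The cup product of reduced classes of weights $\geq w$ and $\geq w'$
has weight $\geq w+w'$.
\end{lemma}

\begin{proof}
Let $\underline{E}$ be the presheaf of spectra $U\mapsto F(\Sigma^{\infty}U,E)$ on
$\Sph$. Then $f$ has weight $\geq w$ if and only if $\nu f$ lifts to
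$\Omega^{\infty}\tau_{\geq w-1}\underline{E}$, where $\tau_{\geq}$ denotes the
objectwise connective cover. We use the following property of the objectwise
$t$-structure. If $G$ is a $k$-connective presheaf of spectra and $G\to G'$ is
zero on the presheaf $\pi_{k}$, then it lifts to $\tau_{\geq k+1}G'$.

For (a), apply this to $\tau_{\geq w-1}\underline{E}\to\underline{E}'$. This map
is zero on homotopy because each $U$ is a wedge of spheres.

For (b), let $H$ be the Eilenberg--Mac Lane ring spectrum in question, and let $i$
and $j$ be the degrees of the classes. Their product factors through
$\Omega^{\infty}$ of the multiplication
\[
\tau_{\geq w-1}\Sigma^{i}\underline{H}\ \wedge\
\tau_{\geq w'-1}\Sigma^{j}\underline{H}\ \longrightarrow\
\Sigma^{i+j}\underline{H}.
\]
The source is $(w+w'-2)$-connective. On its bottom homotopy presheaf the map is
the cup product in the reduced cohomology of $U$, which is zero. So the map lifts
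to the $(w+w'-1)$-connective cover.
\end{proof}

\begin{lemma}\label{lfib}
For any map $\kappa:Y\to W$ we have
\[
\tau_{n}\nu\Fib(\kappa)\simeq\tau_{n}\Fib(\nu Y\to\tau_{n+1}\nu W).
\]
In particular, if $\kappa$ has weight $\geq n+3$, then $\Fib(\kappa)$ and
$Y\times\Omega W$ have equivalent $n$-stages.
\end{lemma}

\begin{proof}
Let $G$ be the fibre of $\nu W\to\tau_{n+1}\nu W$, which is objectwise
$(n+1)$-connected. The map from $\nu\Fib(\kappa)=\Fib(\nu\kappa)$ to
$\Fib(\nu Y\to\tau_{n+1}\nu W)$ is a pullback of $\ast\to G$. It is therefore
$(n+1)$-connected, and becomes an equivalence under $\tau_{n}$.
\end{proof}

\subsection{classes of large weight}\label{sth}
Suppose that $2p\geq r+2$, so that $e=r-1$. Then $D(2k)=k(r+1)$ and
$D(2k-1)=k(r+1)-1$. Let $x_{1},\dotsc,x_{k}$ be the fundamental classes of
$K(\F_{p}^{k},r)$, and let $y_{i}=\beta x_{i}$ be their Bocksteins. Put
\[
\theta_{2k}:=y_{1}y_{2}\dotsm y_{k},\qquad \theta_{2k-1}:=x_{1}y_{2}\dotsm y_{k}.
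\]
Then $\theta_{w}$ has degree $D(w)$, and it is non-zero by the K\"unneth theorem.
By Lemma \ref{lwt}, each $y_{i}$ has weight $\geq2$ and $\theta_{w}$ has weight
$\geq w$.

\begin{thm}\label{tAs}
Suppose that $2p\geq r+2$, or that $n\leq1$. Then there are $(r-1)$-connected
$R$-local spaces $X$ and $X'$ with equivalent $n$-stages such that
$P_{m+1}X\not\simeq P_{m+1}X'$, where $m=D(n+3)-2$.
\end{thm}

\begin{proof}
We choose a non-zero class $\theta$ of degree $m+2=D(n+3)$ and weight $\geq n+3$
in the mod $p$ cohomology of some $K=K(\F_{p}^{k},r)$. If $2p\geq r+2$, take
$\theta=\theta_{n+3}$. Otherwise $e=2p-3$, and we take $\Po\beta x_{1}$ for $n=0$
and $\beta\Po\beta x_{1}$ for $n=1$, reading $\Sq^{2}$ for $\Po$ if $p=2$.

By Lemma \ref{lfib}, the $(m+1)$-types $X=\Fib(\theta)$ and
$X'=K\times K(\F_{p},m+1)$ have equivalent $n$-stages. They are not equivalent,
since $X'\to P_{r}X'$ is injective in cohomology and $X\to P_{r}X$ is not.
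\end{proof}

\begin{remark}
Simple connectivity is needed in Theorem A. For arbitrary connected spaces, the
proof of Theorem \ref{tA} gives $m=n+1$, using only that $\Omega^{k}J=0$ for
$k\geq m$. This is optimal, since the top cohomology class of the $(n+3)$-torus
has weight $\geq n+3$.
\end{remark}

In the cases not covered by Theorem \ref{tAs}, the range is still of the right
order of magnitude, however large $r$ may be.

\begin{prop}\label{pK}
For all $r$, $R$ and $n$ there are $(r-1)$-connected $R$-local spaces with
equivalent $n$-stages whose Postnikov sections of dimension $r+2p^{3}(n+2)$ are
not equivalent.
\end{prop}

\begin{proof}
Let $j$ be the even number in $\{r+1,r+2\}$, and let $E=\tau_{\geq j}(KU/p)$. The
Adams operation $\psi=\psi^{1+p^{2}}$ acts as the identity on $\pis E$. By Lemmas
\ref{lwt}(a) and \ref{lfib}, the spaces
\[
X=\Omega^{\infty}\Fib\bigl((\psi-1)^{n+2}:E\to E\bigr)\quad\text{and}\quad
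X'=\Omega^{\infty}E\times\Omega^{\infty+1}E
\]
have equivalent $n$-stages.

Let $p^{i}$ be the least power of $p$ which is $\geq n+2$. Put $N=p^{i+2}$ and
$T=\Sigma^{j}\CP^{N}$, so that $\dim T\leq r+2p^{3}(n+2)$. Since $T$ has only even
cells, $[T,X']$ is the finite group $V=\widetilde{KU}{}^{0}(\CP^{N})/p$, and
$[T,X]$ is the kernel of $(\psi-1)^{n+2}$ on $V$.

On $V$ we have $(\psi-1)^{p^{i}}=\psi^{p^{i}}-1$. Also $(1+p^{2})^{p^{i}}=1+cN$
with $c$ prime to $p$. If $1+z$ is the class of the Hopf bundle, then
\[
(\psi^{p^{i}}-1)z=(1+z)\bigl((1+z^{N})^{c}-1\bigr)=cz^{N}\neq0 .
\]
So $[T,X]$ has fewer elements than $[T,X']$.
\end{proof}

For Theorem B we need potential stages which are not known to come from spaces.
We obtain them from approximate $k$-invariants.

\begin{lemma}\label{lst}
Let $Y$ have no homotopy above degree $a$, let $W$ be $(a+1)$-connected, and let
$g:\nu Y\to\tau_{n+1}\nu W$ be any map. Then $Z_{g}:=\tau_{n}\Fib(g)$ is a
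potential $n$-stage, and $Z_{g}[a]\simeq\tau_{n}\nu Y$. The groups of
$\pi_{0}Z_{g}$ are $\pi_{t}Y$ for $t\leq a$ and $\pi_{t+1}W$ for $t>a$.
\end{lemma}

\begin{proof}
For $s\leq n$, the long exact sequence identifies $\pi_{s,t}\Fib(g)$ with
$\pi_{s,t}\nu Y$ if $s+t\leq a$, and with $\pi_{s+1,t}\nu W$ if $s+t>a$. These
identifications commute with the shift maps, up to sign.
\end{proof}

\subsection{approximate $k$-invariants}\label{sap}
Let $\theta:K\to K'$ be a map with fibre $Y$. Let
$\varphi:K\times K'\to K(\F_{p},b+2)$ be constant on $K\times\ast$, and suppose
that $\varphi\circ(1,\theta)$ has weight $\geq n+4$. Choose a nullhomotopy of the
resulting map $\nu K\to\tau_{n+2}\nu K(\F_{p},b+2)$. On $\nu Y$ this map has a
second nullhomotopy, coming from that of $\theta|_{Y}$. The difference of the two
is a map
\[
g:\nu Y\longrightarrow\Omega\tau_{n+2}\nu K(\F_{p},b+2)
=\tau_{n+1}\nu K(\F_{p},b+1).
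\]

Suppose that $\theta$ is constant on a subspace $K_{0}\subseteq K$, so that
$K_{0}\times\Omega K'\subseteq Y$. Over $K_{0}$ both nullhomotopies are loops at
the constant map. The first depends only on the point of $K_{0}$, and the second
is obtained by looping $\varphi$ in its second variable. Hence, up to sign, the
restriction of $g$ to $\nu(K_{0}\times\Omega K')$ is the sum of this looped class
and a map pulled back from $\nu K_{0}$. If $K_{0}$ is a retract of $K$, we
subtract from $g$ the pullback of the latter map, so that only the looped class
remains.

\begin{thm}\label{tBs}
Suppose that $2p\geq r+2$ and $n\geq1$, or that $r=p=2$ and $n=0$. Then there is
an $(r-1)$-connected $R$-local \Pa, concentrated in degrees $\leq b:=D(n+4)-2$,
with a potential $n$-stage $Z$ which is not the $n$-stage of any space. Moreover
$\chi_{n+1}(Z)\neq0$.
\end{thm}

\begin{proof}
The last assertion follows from the first, by Theorem \ref{tB} applied with $n+1$
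in place of $n$. We begin with the case $n\geq1$.

\smallskip
(a) \emph{The stage.} Put $a=D(n+2)-1$, so that $a\geq2r$ and $b=a+r$. Let
$\theta_{n+2}:K_{1}\to K(\F_{p},a+1)$ be the class of \S\ref{sth}, with fibre
$Y_{1}$. Let $K_{0}=K(\F_{p},r)$, and let $y$ be the Bockstein of its fundamental
class. Apply \S\ref{sap} to
\[
K=K_{0}\times K_{1},\qquad \theta=1\times\theta_{n+2},\qquad
\varphi=y\times\iota_{a+1}.
\]
This is allowed because $y\times\theta_{n+2}$ has weight $\geq n+4$. Here
$Y=K_{0}\times Y_{1}$, and we obtain a map $g$ which restricts to
$\pm y\times\iota_{a}$ on $\nu(K_{0}\times K(\F_{p},a))$. Let $Z=Z_{g}$. Its
\Pa\ consists of finite $p$-groups in degrees $r$, $a$ and $b$.

\smallskip
(b) \emph{A test space.} Let $B$ be the mod $p$ Moore space with cells in
dimensions $r$ and $r+1$, and let $i:B\to K_{0}$ be non-zero on $\pi_{r}$. Let
$u:S^{a}\to K(\F_{p},a)\to Y_{1}$ generate $\pi_{a}Y_{1}$. Put $T=B\times S^{a}$
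and $f=i\times u:T\to Y$.

We construct an object $\widetilde T\in\C$ with realization $T$. For $V=S^{r-1}$
or $V=\ast$, the Whitehead product map $V\ast S^{a-1}\to\Sigma V\vee S^{a}$ is a
map in $\Sph$. It is natural in $V$ and has cofibre $\Sigma V\times S^{a}$. Let
$Q(V)$ be the cofibre in $\C$ of its image under $\nu$, and let $\widetilde T$ be
the pushout of
\[
Q(\ast)\longleftarrow Q(S^{r-1})\xrightarrow{\ Q(p)\ }Q(S^{r-1}),
\]
where $p$ denotes a map of degree $p$. The realization of $\widetilde T$ is $T$.
Since $\widetilde T$ is a pushout of pushouts of representable objects,
$\map(\widetilde T,-)$ takes objectwise $j$-connected maps to $(j-2)$-connected
maps. As $n\geq1$, this has two consequences:
\begin{enumerate}
\item[(i)] every map $\widetilde T\to Z$ lifts to $\Fib(g)$;
\item[(ii)] $H^{b+1}(T;\F_{p})\to[\widetilde T,\tau_{n+1}\nu K(\F_{p},b+1)]$ is
bijective.
\end{enumerate}
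The class $y\times\iota_{a}$ restricts to a generator of $H^{b+1}(T;\F_{p})$. So
by (ii) the adjoint $\tilde f:\widetilde T\to\nu Y$ of $f$ satisfies
$g\tilde f\neq0$.

\smallskip
(c) \emph{The contradiction.} Suppose that $Z\simeq\tau_{n}\nu X$. Then $P_{a}X$
and $Y$ have equivalent $n$-stages, by Lemmas \ref{ltr} and \ref{lst}. Since
$a\leq D(n+3)-2$, Theorem \ref{tA} gives $P_{a}X\simeq Y$, compatibly with the
identifications of homotopy groups. Thus $X$ is the fibre of some
$\kappa\in H^{b+1}(Y;\F_{p})$.

Because $\theta_{n+2}\neq0$, the class $\iota_{a}$ does not extend over $Y_{1}$.
So $u$ is zero in reduced mod $p$ cohomology. By the K\"unneth theorem,
$f^{\ast}\kappa$ is pulled back from $B$, and it therefore vanishes for reasons of
dimension. Hence $f$ lifts to $X$.

The resulting map $\widetilde T\to\nu X\to Z$ lifts to $\Fib(g)$, by (i).
Projecting to $\nu Y$ gives a map $f':T\to Y$ with $g\tilde f'=0$, and $f'$ agrees
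with $f$ on $S^{r}$ and on $S^{a}$, up to homotopy. The composites of $f$ and $f'$
with $Y\to K$ are homotopic, since they agree on $\pi_{r}$. So $f$ and $f'$ differ
by the action of an element of $H^{a}(T;\F_{p})$. As $a>r+1$, this group is
detected on $S^{a}$. Hence $f'\simeq f$, which contradicts (b).

\smallskip
(d) \emph{The case $n=0$.} Here $b=4$. Let $K=K(\F_{2},2)$, with fundamental class
$x$, and put $y=\Sq^{1}x$. Apply \S\ref{sap} to $\theta=x^{2}$ and
$\varphi=\Sq^{2}\iota_{4}$. This is allowed because $\Sq^{2}(x^{2})=y^{2}$ has
weight $\geq4$. We obtain a \Pa\ $J=Z_{g}$ with $J_{2}=J_{3}=J_{4}=\F_{2}$. On the
fibre $K(\F_{2},3)$ the map $g$ is $\Sq^{2}\iota_{3}$, which detects $\eta$. So
composition with $\eta$ maps $J_{3}$ onto $J_{4}$.

A realization of $J$ would have $3$-type $Y$, by Theorem \ref{tA}, and its next
$k$-invariant would restrict to $\Sq^{2}\iota_{3}$ on the fibre. But in the Serre
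spectral sequence of $Y\to K$ this class transgresses to $y^{2}$. The earlier
differentials kill only $x^{3}$ in $H^{6}(K;\F_{2})$, and $y^{2}$ is not a
multiple of $x^{3}$. So $J$ is not realizable.
\end{proof}

\section{Back-tracking}\label{cbt}

In this section $r=2$ and $R=\Z$, and $p$ denotes an arbitrary prime. We ask what
follows when the choices made for different $n$ are unrelated.

\begin{prop}\label{pfin}
Let $J$ be simply connected, with every $J_{i}$ finite. If $J$ has a potential
$n$-stage for every $n$, then it is realizable. Two realizations of $J$ whose
$n$-stages are equivalent for every $n$ are equivalent.
\end{prop}

\begin{proof}
Consider the set of equivalence classes of spaces $X$ equipped with an isomorphism
$\pis X\cong J[m]$. It is non-empty by Theorem \ref{tB}, and finite because all
the $k$-invariants lie in finite groups. The inverse limit of these sets over $m$
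is therefore non-empty. An element of it gives a tower whose homotopy limit
realizes $J$. For the second statement, argue in the same way with the sets of
homotopy classes of equivalences $P_{m}X\to P_{m}X'$. These are finite, and
non-empty by Theorem \ref{tA}.
\end{proof}

\begin{prop}\label{psnt}
There are uncountably many simply connected homotopy types of finite type which
realize the same \Pa\ $J$, and whose $n$-stages are equivalent over $J$ for every
$n$.
\end{prop}

\begin{proof}
Let $K=K(\Z,2)\times K(\Z,4)$, with fundamental classes $x$ and $u$. For
$c=(c_{p})\in\prod_{p}\F_{p}$, let $X_{c}$ be the fibre of the map
$K\to\prod_{p}K(\F_{p},2p+4)$ with components $\kappa_{p}=x^{p}(u+c_{p}x^{2})$.
The class $\kappa_{p}$ has weight $\geq p+1$. So by Lemma \ref{lfib} the $n$-stage
of $X_{c}$ depends only on the $c_{p}$ with $p<n+2$.

The self-equivalence $u\mapsto u+tx^{2}$ of $K$ is the identity on homotopy
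groups, and it adds the integer $t$ to every $c_{p}$. By the Chinese remainder
theorem, all the $X_{c}$ therefore have equivalent $n$-stages.

On the other hand, $\kappa_{p}$ spans the kernel of
$H^{2p+4}(K;\F_{p})\to H^{2p+4}(X_{c};\F_{p})$. So if $X_{c}\simeq X_{c'}$, then
$c'$ is determined by $c$ and the induced self-equivalence of $P_{4}X_{c}=K$.
There are only countably many such self-equivalences.
\end{proof}

\subsection{a conic}\label{scon}
For the remaining examples let $K=K(\Z^{3},2)$, so that
$H^{\ast}(K)=\Z[x_{1},x_{2},x_{3}]$, and let $q=x_{1}^{2}+x_{2}^{2}+x_{3}^{2}$.
Let $Y$ be the fibre of $q:K\to K(\Z,4)$, and let $v$ generate $\pi_{3}Y$. For an
integral cubic form $\theta$, let $Y_{\theta}$ be the fibre of
$(q,\theta):K\to K(\Z,4)\times K(\Z,6)$. Since $\theta$ has weight $\geq3$, the
\Pa\ $\pis Y_{\theta}$ is $\pis(Y\times K(\Z,5))$ for every $\theta$.

For an odd prime $p$ we have $\Po q=2\sum x_{i}^{p+1}$. We call $\theta$
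\emph{$p$-good} if $\Po q$ lies in the ideal $(q,\theta)$ of
$\F_{p}[x_{1},x_{2},x_{3}]$.

\begin{lemma}\label{lgood}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] The class $\Po\iota_{3}$ extends from the fibre $K(\Z,3)\times K(\Z,5)$
to $Y_{\theta}$ if and only if $\theta$ is $p$-good.
\item[(b)] The zero form is not $p$-good. For any finite set of odd primes, some
$\theta$ is $p$-good for all $p$ in the set.
\item[(c)] No $\theta$ is $p$-good for all $p\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In degrees $\leq2p+1$, the mod $p$ cohomology of the fibre is spanned by
classes among $1$, $\iota_{3}$, $\iota_{5}$, $\iota_{3}\iota_{5}$ and
$\Po\iota_{3}$. The cohomology of $K$ lies in even degrees. So in the Serre
spectral sequence $\Po\iota_{3}$ transgresses to $\Po q$, and the earlier
differentials into $H^{2p+2}(K;\F_{p})$ kill exactly the elements of $(q,\theta)$.

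(b) A non-degenerate ternary form over $\F_{p}$ is isotropic. So in suitable
linear coordinates $a,b,c$, the form $q$ is a non-zero multiple of $ab-c^{2}$. Now
\[
\Po(ab-c^{2})=a^{p}b+ab^{p}-2c^{p+1}\equiv
ab\,\bigl(a^{(p-1)/2}-b^{(p-1)/2}\bigr)^{2}\pmod{q}.
\]
The right-hand side is non-zero modulo $q$, and it is divisible by the cubic
$ab(a-b)$. For several primes, apply the Chinese remainder theorem to the
coefficients of these cubics.

(c) The equations $q=\theta=0$ have a non-zero solution $(z_{1},z_{2},z_{3})$ in
the ring of integers of some Galois number field $L\subset\mathbb C$. By
Chebotarev's theorem there are infinitely many primes $\mathfrak p$ of $L$ whose
Frobenius element is complex conjugation. If $\mathfrak p$ is such a prime, lying
over $p$, and $\theta$ is $p$-good, then
\[
\sum z_{i}\bar z_{i}\equiv\sum z_{i}^{p+1}\equiv0\pmod{\mathfrak p}.
\]
Since $\sum z_{i}\bar z_{i}>0$, this can hold for only finitely many
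$\mathfrak p$.
\end{proof}

The class $\Po q$ has weight $\geq p+1$. So for each $n\leq p-3$, applying
\S\ref{sap} with $\varphi=\Po\iota_{4}$ gives a map
\[
g_{p}:\nu Y\to\tau_{n+1}\nu K(\F_{p},2p+1)
\]
which restricts to $\pm\Po\iota_{3}$ on $\nu K(\Z,3)$.

Recall that $H^{2p+1}(K(\Z,3);\F_{p})$ is spanned by $\Po\iota_{3}$, and that this
class detects the generator $\alpha_{1}$ of the $p$-torsion in $\pi_{2p}S^{3}$.
Thus, in the fibre of a class in this group, $v\circ\alpha_{1}\neq0$ if and only
if the class is non-zero. By Lemma \ref{lfib} and the naturality of $Z_{g}$, it
follows that $v\circ\alpha_{1}\neq0$ in $\pi_{0}Z_{g}$ whenever $g$ restricts to
$\pm\Po\iota_{3}$ on $\nu K(\Z,3)$.

\begin{prop}\label{pprime}
For each odd prime $p$ there is a non-realizable \Pa, concentrated in degrees $2$,
$3$ and $2p$, which has a potential $(p-3)$-stage.
\end{prop}

\begin{proof}
Take $\pi_{0}Z_{g_{p}}$, with $n=p-3$. A realization would have $3$-type $Y$, by
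Theorem \ref{tA}. Its $k$-invariant in $H^{2p+1}(Y;\F_{p})$ would restrict to a
non-zero multiple of $\Po\iota_{3}$. Since $Y_{0}=Y\times K(\Z,5)$, this
contradicts Lemma \ref{lgood}(a) and (b).
\end{proof}

Given $n$, take the least prime $p\geq n+3$. By the prime number theorem, we see
that the existence of a potential $n$-stage does not imply realizability beyond
dimension $2n+o(n)$.

\begin{thm}\label{tC}
There is a \Pa\ $J$ with non-zero groups
\[
J_{2}=\Z^{3},\qquad J_{3}=J_{5}=\Z,\qquad J_{2p}=\F_{p}\quad(p\geq5\text{ prime}),
\]
which has a potential $n$-stage for every $n$, but is not realizable. Every
truncation $J[m]$ is realizable.
\end{thm}

\begin{proof}
(a) \emph{The \Pa.} We first show that, up to isomorphism, there is at most one
\Pa\ with these groups such that $J[5]\cong\pis Y_{0}$ and
$v\circ\alpha_{1}\neq0$ in every $J_{2p}$. By Hilton's theorem it suffices to
determine the Whitehead products and compositions with values in $J_{2p}$.

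A Whitehead product of degree $2p\geq10$ has a factor in some $J_{2p'}$ with
$p'<p$. It is killed by both $p$ and $p'$, so it vanishes. For $3<t<2p$ the group
$\pi_{2p}S^{t}$ is finite of order prime to $p$, so compositions from $J_{t}$
vanish. Compositions from $J_{3}$ are bilinear, because $S^{3}$ is an $H$-space,
so they are determined by $v\circ\alpha_{1}$. Compositions from $J_{2}$ factor
through the Hopf map, and so reduce to those from $J_{3}$.

\smallskip
(b) \emph{Its stages.} Given $n$, use Lemma \ref{lgood}(b) to choose a cubic
$\theta$ which is $p$-good for $5\leq p<n+3$. Define
\[
g:\nu Y_{\theta}\longrightarrow\tau_{n+1}\,\nu\prod_{p\geq5}K(\F_{p},2p+1)
\]
as follows. For $p<n+3$ its component is an extension of $\Po\iota_{3}$ given by
Lemma \ref{lgood}(a). For $p\geq n+3$ it is the pullback of $g_{p}$. By Lemma
\ref{lst}, $Z_{g}$ is a potential $n$-stage, and $\pi_{0}Z_{g}$ has the properties
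listed in (a). Hence these \Pa s, for all $n$, are isomorphic to a single $J$. Its
truncations are realizable by Theorem \ref{tB}.

\smallskip
(c) \emph{Non-realizability.} Suppose that $X$ realizes $J$. Then $P_{3}X\simeq Y$
by Theorem \ref{tA}. Let $\kappa\in H^{6}(Y;\Z)$ be the $k$-invariant of $P_{5}X$.
In total degree $6$, the Serre spectral sequence of $Y\to K$ has only the terms
$H^{6}(K;\Z)$ and $H^{6}(K(\Z,3);\Z)=\Z/2$. So $2\kappa$ is the pullback of a
cubic form $\theta$.

For each $p\geq5$, the maps $P_{2p-1}X\to P_{5}X\to Y_{\theta}$ are then
isomorphisms in mod $p$ cohomology. The $k$-invariant of $P_{2p}X$ thus defines a
class in $H^{2p+1}(Y_{\theta};\F_{p})$. Its restriction to
$K(\Z,3)\times K(\Z,5)$ is a multiple of $\Po\iota_{3}$, and this multiple is
non-zero because $v\circ\alpha_{1}\neq0$. By Lemma \ref{lgood}(a), $\theta$ is
$p$-good for every $p\geq5$. This contradicts Lemma \ref{lgood}(c).
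\end{proof}

\end{document}
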